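\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\partial}
\newcommand{\tpi}{2\pi\sqrt{-1}}
\newcommand{\ex}{\mathbf e}
\newcommand{\vac}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Elliptic Weyl groups and conformal blocks]
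{Frobenius structures for elliptic Weyl groups and conformal blocks of negative level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the elliptic root systems of types $D_4^{(1,1)}$, $E_6^{(1,1)}$, $E_7^{(1,1)}$ and $E_8^{(1,1)}$, we obtain the Frobenius structure of Saito and Satake from the simple affine vertex algebra of level $-h/6-1$. We show that the components of the unit field are the characters of its simple highest weight modules, up to signs and a factor $\eta^{-2}$, and that its conformal blocks of genus one are $\eta^2$ times the twisted periods of degree $-1$. This determines the dimension, the monodromy and the modular transformations of these conformal blocks.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Aim and results of the paper}
Let $\g$ be a simple Lie algebra of type $X_l=D_4,E_6,E_7$ or $E_8$, with Coxeter number $h$. Let $W$ be the elliptic Weyl group of type $X_l^{(1,1)}$. It acts on a domain $Y$ in the Cartan subalgebra of the affine Lie algebra of $\g$. These elliptic root systems have codimension $1$, so the orbit space carries the Frobenius structure of Saito \cite{S2} and Satake \cite{Sa1}.

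That structure is determined by its unit field $e$, Saito's primitive vector field. The field $e$ is defined indirectly, as a field of lowest degree which solves a nonlinear differential equation. In his theory of good basic invariants, Satake \cite{Sa3} characterized it again by its behaviour along a curve fixed by the semisimple part of a Coxeter transformation. Elliptic root systems were introduced \cite{S1} with a view to describing the primitive forms of simple elliptic singularities by Lie theory. Our aim is to say what $e$ and the Frobenius structure are in terms of representations of a Lie algebra.

Let $V$ be the simple affine vertex algebra of $\g$ at the level
\[
k=-h/6-1=-2,\,-3,\,-4,\,-6 .
\]
This level is not admissible. By Arakawa and Moreau \cite{AM}, $V$ has one simple highest weight module $L_i$ for each vertex $i=0,\dots,l$ of the affine Dynkin diagram. Let $\chi_i$ be the normalized character of $L_i$, and let $\epsilon_i=\pm1$ according as the distance from $i$ to the branch vertex is even or odd. We prove the following.
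\begin{enumerate}
\item (Theorem \ref{thm:unit}) Up to a constant factor, the unit field is
\[
e=\eta(\tau)^{-2}\sum_{i=0}^l\epsilon_i\,\chi_i\,\p_{\alpha_i},
\]
where $\p_{\alpha_i}$ is the derivative along the $i$-th simple coroot.
\item (Theorem \ref{thm:blocks}) The conformal blocks of genus one of $V$ are exactly the products of $\eta^2$ with the twisted periods of degree $-1$ of the Frobenius structure. The space of coinvariants of $V$ has dimension $l+2$ at every point off the reflection hyperplanes. The monodromy is dual to the action of $W$ on the elliptic root lattice.
\end{enumerate}
The metric and the multiplication can therefore be written in terms of the $\chi_i$. In the other direction, the functions $\chi_0,\dots,\chi_l$ and $\sum_i\epsilon_i\alpha_i\chi_i$ form a basis of the conformal blocks, we find the action of $SL_2(\ZZ)$ on it, and every $\chi_i$ becomes a multiple of $\eta^2$ on Satake's curve (Corollary \ref{cor:main}). We treat only these four types, and not the other elliptic root systems of codimension $1$.

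The proof shows that the two theories lead to the same system of second order equations. For $V$, the system comes from the quadrics vanishing on the minimal nilpotent orbit. For the Frobenius structure, it comes from Dubrovin's dual multiplication, whose relevant components are determined by their poles and by $W$-invariance.

Section 2 fixes notation and recalls the Frobenius structure. Section 3 determines the twisted periods of degree $-1$. Section 4 computes the dual multiplication. Section 5 derives the differential equations for conformal blocks. Section 6 proves (2), and Section 7 proves (1) and its consequences.

\subsection{Relation to earlier work}
The algebras $V$ are those attached to four-dimensional superconformal theories of rank one in \cite{BLL}, where $\chi_0$ is the Schur index. The second order equations for their characters were written down in the physics literature by Pan and Wang \cite{PW}, who produce further solutions by translations and modular transformations. For $D_4$, it is conjectured in \cite{ZPW} that the known solutions give all the characters. We derive the equations again, since we need to know that they are also sufficient. Conformal blocks of genus one for general quasi-lisse vertex algebras are studied in \cite{AEL,SYZ}.

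The series \eqref{eq:char} for $\chi_0$ is known. It was conjectured by Kac and Wakimoto \cite{KW} and proved by Bezrukavnikov, Kac and Krylov \cite{BKK} with Kazhdan--Lusztig theory. It suggested the vector field $\xi$ of Section 7, but our proofs do not use it.

The dual multiplication and twisted periods are due to Dubrovin \cite{Du}. The tensor of Section 4 is modelled on Strachan's elliptic solutions of the WDVV equations \cite{St}. Satake \cite{Sa2} described the Frobenius structure of type $D_4^{(1,1)}$ by characters of positive level. Statement (2) is an elliptic analogue of the quantum Hikita conjecture \cite{KMP} for minimal nilpotent orbits, proved by Chen, He and Yu \cite{CHY}. Twisted periods also appear together with vertex algebras in the recent preprints \cite{Kang,AY}, the second of which concerns polynomial ones. We have not seen the full text of those two papers and use nothing from them.

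\section{$W$-invariants and the Frobenius structure}

\subsection{Root systems}
Let $\h$ be a Cartan subalgebra of $\g$, with roots $\Delta$, root lattice $Q$ and Weyl group $W_0$. We identify $\h$ with $\h^*$ by the invariant form for which roots have square length $2$. For the affine Lie algebra we follow \cite{Kac}: the simple roots are $\alpha_0,\dots,\alpha_l$, the fundamental weights are $\Lambda_0,\dots,\Lambda_l$, and $\rho=\sum\Lambda_i$, $\delta=\sum a_i\alpha_i$. The affine Weyl group $W_{\mathrm{af}}$ has generators $s_i$ and sign character $\epsilon$.

Let $b$ be the branch vertex. Put $m:=a_b=2,3,4,6$ and $k:=-m$. Then $a_i<m$ for $i\ne b$, and
\begin{equation}\label{eq:num}
h=6(m-1),\qquad 2(k+h)=lm .
\end{equation}
The group $W_0$ has no nonzero invariant of degree $1$ or $3$ on $\h$, and
\begin{equation}\label{eq:design}
\sum_{\alpha>0}(\alpha,z)^2=h(z,z),\qquad \sum_{\alpha>0}(\alpha,z)^4=3m(z,z)^2 .
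\end{equation}
The first identity is standard. For $D_4$ the second follows by expanding $\sum(z_i\pm z_j)^4$. In type $E$ every quartic invariant is a multiple of $(z,z)^2$, and at a root the sum equals $16+(2h-4)=12m$.

\subsection{The domain and the elliptic Weyl group}
Let $H$ be the upper half plane. Put $Y:=H\times\h\times\CC$, with coordinates $(\tau,z,u)$ and flat metric
\[
G:=(dz,dz)-2\,du\,d\tau .
\]
Let $I$ be the dual metric and $\nabla$ the Levi-Civita connection. We regard an affine weight $\lambda=\bar\lambda+c\Lambda_0+c'\delta$ as the function $(\bar\lambda,z)+cu-c'\tau$, so that $I(d\lambda,d\mu)=(\lambda,\mu)$. Its gradient is denoted by $\p_\lambda$; for example $\p_\delta=\p_u$. We put $\ex(x):=\exp(\tpi x)$ and $q:=\ex(\tau)$. If $\lambda$ has nonzero level, $\lambda^\circ$ denotes the isotropic weight in $\lambda+\CC\delta$.

The elliptic roots are the functions $\beta=\alpha+r\tau+s$ with $\alpha\in\Delta$ and $r,s\in\ZZ$. Let $F$ be their $\CC$-span. We call the hyperplanes $\beta=0$ \emph{mirrors} and write $Y^{reg}$ for the complement of their union. The elliptic Weyl group $W$ is generated by the $G$-orthogonal reflections $w_\beta$ in the mirrors. Equivalently, it is generated by $W_{\mathrm{af}}$ and the translations by $\p_\gamma$ for $\gamma\in Q\oplus\ZZ\delta$.

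\subsection{Theta functions}
Let $\vartheta(a)=\vartheta(a,\tau)$ be the odd Jacobi theta function and $\eta$ the Dedekind function. Define $\sigma_j$ by
\[
\sigma(t,a):=\frac{\vartheta'(0)\vartheta(t+a)}{\vartheta(t)\vartheta(a)}=\sum_{j\ge0}\sigma_j(a)t^{j-1}.
\]
This function is symmetric in $t,a$, and
\begin{equation}\label{eq:quasi}
\sigma(t,a+1)=\sigma(t,a),\qquad \sigma(t,a+\tau)=\ex(-t)\sigma(t,a).
\end{equation}
We have $\sigma_0=1$ and $\sigma_j(-a)=(-1)^j\sigma_j(a)$, and $\sigma_j$ is holomorphic at $a=0$ for $j\ne1$. Put $c_0:=\tpi\,\p_\tau\log\eta^2$. The heat equation for $\vartheta$ gives
\begin{equation}\label{eq:s12}
\sigma_1(a)=\frac{\vartheta'(a)}{\vartheta(a)}=\frac1a+c_0a+\cdots,\qquad
\sigma_2(a)=\tpi\,\p_\tau\log\frac{\vartheta(a)}{\eta}.
\end{equation}
The Weyl--Kac denominator is
\begin{equation}\label{eq:den}
\Theta:=\sum_{w\in W_{\mathrm{af}}}\epsilon(w)\ex(w\rho^\circ)
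=\mathrm{const}\cdot\ex(hu)\,\eta^l\prod_{\alpha>0}\frac{\vartheta(\alpha)}{\eta}.
\end{equation}
Its zeros are the mirrors, each with multiplicity one.

\subsection{The Frobenius structure}
A function $f$ has \emph{level} $j$ if $\p_uf=\tpi jf$. Let $S^W_j$ be the space of holomorphic $W$-invariants of level $j$ on $Y$, and put $S^W:=\bigoplus_{j\in\ZZ}S^W_j$ and $n:=l+1$.

\begin{thm}[\cite{Lo,KP,S2}; see {\cite[\S2.5 and Appendix A]{Sa3}}]\label{thm:chev}
The algebra $S^W$ is a polynomial algebra $\cO(H)[x^1,\dots,x^n]$. The levels $d_1\le\dots\le d_{n-1}<d_n=m$ of the generators are the numbers $a_i$. The Jacobian of $(\tau,x^1,\dots,x^n)$ is the product of $\Theta$ and a unit of $\cO(H)$.
\end{thm}

Put $M:=H\times\CC^n$, with coordinates $(\tau,x^1,\dots,x^n)$. The form $I$ and the Euler field $E:=(\tpi m)^{-1}\p_u$ descend to $M$.

\begin{thm}[Saito \cite{S2}, Satake \cite{Sa1}; see {\cite[Theorem 9.1]{Sa3}}]\label{thm:frob}
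On $M$ there are a flat metric $J$, with Levi-Civita connection $D$, and a commutative associative multiplication $\circ$ of vector fields, with unit $e$, such that the following hold.
\begin{enumerate}
\item The tensors $J(v\circ v',v'')$ and $(D_v\circ)(v',v'')$ are symmetric in $v,v',v''$.
\item $De=0$, $\Lie_E(\circ)=\circ$ and $\Lie_EJ=J$.
\item $I(\omega,\omega')=J(E,\omega^\sharp\circ\omega'^\sharp)$, where $\sharp$ is defined by $J$.
\end{enumerate}
The triple is unique up to $(J,\circ,e)\mapsto(c^{-1}J,c^{-1}\circ,ce)$ with $c\in\CC^\times$. The fields $v\in\cO(H)\,\p/\p x^n$ with $\Lie_v\Lie_vI=0$ form the line $\CC e$.
\end{thm}

Our $I$ is a constant multiple of the form used in \cite{Sa3}, which only rescales $J$. A unit field has no zeros, so we may choose $x^n$ with $e=\p/\p x^n$.

\section{Twisted periods of degree $-1$}

\subsection{The dual multiplication}
The map $Y^{reg}\to M$ is a local isomorphism, and we pull back all tensors by it. Put $U:=E\circ{}$. By Theorem \ref{thm:frob}(3), $U$ is invertible on $Y^{reg}$ and $G(v,v')=J(U^{-1}v,v')$. Following \cite{Du}, put
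\[
v*v':=U^{-1}(v\circ v'),\qquad C(v,v',v''):=G(v*v',v'').
\]
The tensor $C$ is symmetric and $W$-invariant, and
\begin{equation}\label{eq:CE}
\Lie_EC=0,\qquad C(E,\cdot,\cdot)=G .
\end{equation}

\begin{defn}
A \emph{twisted period of degree $\nu$} is a holomorphic function $f$ on a domain in $Y^{reg}$ such that
\begin{equation}\label{eq:tw}
Ef=\nu f,\qquad (\nabla df)(v,v')=\nu\,df(v*v').
\end{equation}
\end{defn}

The next lemma belongs to the general theory of \cite{Du}. We prove it in order to fix the signs. Put $\cV(v):=D_vE$.

\begin{lem}\label{lem:dual}
We have
\begin{gather}
\nabla_vv'=D_vv'-\cV(v*v'),\label{eq:conn}\\
(\nabla\nabla e)(v,v')=-\nabla_{v*v'}e,\qquad \Lie_eG=-C(e,\cdot,\cdot).\label{eq:e}
\end{gather}
\end{lem}
\begin{proof}
Since $E$ is a homothety of the flat metric $J$, we have $D\cV=0$ and $\cV+\cV^*=1$, where $\cV^*$ is the adjoint for $J$. The condition $\Lie_E(\circ)=\circ$ reads
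\[
(D_E\circ)(v,v')=v\circ v'+\cV(v\circ v')-\cV v\circ v'-v\circ\cV v'.
\]
With the symmetry of $D\circ$, this gives $(D_vU)v'=\cV(v\circ v')+v\circ\cV^*v'$. Hence
\[
(D_vG)(v',v'')=-G(\cV(v*v'),v'')-G(v',\cV(v*v'')).
\]
The right side of \eqref{eq:conn} is therefore a torsion free connection preserving $G$. This proves \eqref{eq:conn}, and in particular $\nabla_ve=-\cV U^{-1}v$.

As $De=0$, the operators $\Lie_e$ and $D_e$ agree on tensors. They kill $J$ and $\cV$, and they kill $\circ$ because $(D_v\circ)(e,v')=0$. Moreover $\Lie_eU=\cV+\cV^*=1$. It follows that $\Lie_eG=-J(U^{-2}\cdot,\cdot)=-C(e,\cdot,\cdot)$. By \eqref{eq:conn} it also follows that
\[
(\Lie_e\nabla)(v,v')=\cV U^{-2}(v\circ v')=-\nabla_{v*v'}e .
\]
Finally $\Lie_e\nabla=\nabla\nabla e$, since $\nabla$ is flat and torsion free.
\end{proof}

\subsection{A basis of twisted periods}
Put $p_\infty:=\frac12(z,z)-u\tau$. Let $P$ be the span of $p_\infty$ and the affine functions on $Y$, and put $P_0:=\CC\oplus\CC\tau$. Both spaces are $W$-stable, and $\Lambda_0,\dots,\Lambda_l,p_\infty$ give a basis of $P/P_0$.

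For an elliptic root $\beta=\alpha+r\tau+s$ we have $p-p\circ w_\beta=\langle p,\beta\rangle\beta$, where $\langle p,\beta\rangle=I(dp,d\beta)$ for affine $p$ and $\langle p_\infty,\beta\rangle=-s$. This pairing gives an isomorphism of $W$-modules
\begin{equation}\label{eq:PF}
P/P_0\simeq F^* .
\end{equation}

\begin{prop}\label{prop:periods}
On every domain in $Y^{reg}$, the map $p\mapsto e(p)$ is an isomorphism from $P/P_0$ onto the space of twisted periods of degree $-1$.
\end{prop}
\begin{proof}
We have $e(P_0)=0$, $E(P)\subset P_0$ and $[E,e]=-e$. Hence $E(e(p))=-e(p)$. Write $\nabla dp=cG$, where $c$ is the coefficient of $p_\infty$ in $p$. By \eqref{eq:e},
\begin{align*}
(\nabla d(e(p)))(v,v')&=c\,(\Lie_eG)(v,v')+dp((\nabla\nabla e)(v,v'))\\
&=-c\,G(e,v*v')-dp(\nabla_{v*v'}e)=-d(e(p))(v*v').
\end{align*}
So $e(p)$ is a twisted period of degree $-1$.

The kernel $K$ of $p\mapsto e(p)$ is $W$-stable and contains $P_0$. Suppose $p\in K\setminus P_0$. Then $\langle p,\beta\rangle\ne0$ for some $\beta$, so $\beta\in K$, and hence $K\supset\h^*$. This makes $e$ proportional to $\p_u$, which is impossible because $e\ne0$ and $e(x^1)=0\ne\p_ux^1$. Thus $K=P_0$.

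By \eqref{eq:tw}, a twisted period $f$ of degree $-1$ is determined by the value of $df$ at one point. So these periods form a space of dimension at most $l+2=\dim P/P_0$.
\end{proof}

\section{Description of the dual multiplication}

\subsection{Poles along the mirrors}
We identify symmetric tensors with polynomials in differentials.

\begin{lem}\label{lem:pole}
At a point which lies on exactly one mirror $\beta=0$, the tensor $C-(d\beta)^3/\beta$ is holomorphic.
\end{lem}
\begin{proof}
Complete $\beta$ to affine coordinates $(\beta,y^1,\dots,y^{l+1})$ with $I(d\beta,dy^j)=0$. Then $G=\frac12d\beta^2+G'(dy)$. The invariants are functions of $s:=\beta^2$ and $y$, and by Theorem \ref{thm:chev} the functions $(s,y)$ are local coordinates on $M$.

Put $v^\flat:=G(v,\cdot)$. Then $U^{-1}v=(v^\flat)^\sharp$, so
\[
C(v,v',v'')=J\bigl((v^\flat)^\sharp\circ(v'^\flat)^\sharp,v''\bigr),
\]
and $J$, $\sharp$, $\circ$ are holomorphic on $M$. For $v=\p/\p y^j$, both $v$ and $v^\flat$ are holomorphic on $M$. For $v_0:=\p/\p\beta$ we have $v_0=2\beta\,\p/\p s$ and $v_0^\flat=ds/4\beta$. In a component of $C$ involving $v_0$, put one $v_0$ in the last place. We see that all components except $C(v_0,v_0,v_0)$ are holomorphic, and that $C(v_0,v_0,v_0)-r(y)/\beta$ is holomorphic for some holomorphic function $r$.

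Now $e(\beta)=e(s)/2\beta$, and the $e(y^j)$ are holomorphic. The coefficients of $\beta^{-2}$ in $(\Lie_eG)(v_0,v_0)=-C(e,v_0,v_0)$ give $e(s)=r\,e(s)$ on $s=0$.

It remains to see that $e$ is not everywhere tangent to $s=0$. This hypersurface is locally the zero set of $\det U$. Since $\Lie_eU=1$, the function $\det U$ is a monic polynomial in $x^n$, so its zero set contains no integral curve of $e$. Hence $r=1$.
\end{proof}

\subsection{The differential equations for twisted periods}

\begin{prop}\label{prop:C}
For $\lambda,\mu,\mu'\in\h$ we have
\begin{align*}
C(\p_\lambda,\p_\mu,\p_{\mu'})&=\sum_{\alpha>0}(\alpha,\lambda)(\alpha,\mu)(\alpha,\mu')\,\sigma_1(\alpha),\\
C(\p_\lambda,\p_\mu,\p_\tau)&=\frac1{\tpi}\sum_{\alpha>0}(\alpha,\lambda)(\alpha,\mu)\,\sigma_2(\alpha).
\end{align*}
Consequently a twisted period $f$ of degree $j/m$ has level $j$ and satisfies
\begin{equation}\label{eq:system}
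\p_\lambda\p_\mu f+\tpi j\,(\lambda,\mu)\,\p_\tau f
=\frac jm\sum_{\alpha>0}(\alpha,\lambda)(\alpha,\mu)\bigl(\sigma_1(\alpha)\p_\alpha-j\sigma_2(\alpha)\bigr)f .
\end{equation}
\end{prop}
\begin{proof}
Put $\varpi:=d\tau/(\tpi)$ and
\[
\Pi(a):=\sum_{j=0}^4\frac{\sigma_j(a)\,\varpi^j(da)^{4-j}}{(4-j)!}.
\]
This is the coefficient of $t^4$ in $t\varpi\,\sigma(t\varpi,a)\exp(t\,da)$. By \eqref{eq:quasi} it is unchanged when $a$ is replaced by $a+1$ or $a+\tau$, and it is even in $a$. So $\sum_{\alpha>0}\Pi(\alpha)$ is $W$-invariant. By \eqref{eq:design}, the right side of
\begin{equation}\label{eq:C0}
\varpi\,C^0=6\sum_{\alpha>0}\Pi(\alpha)-\frac{3m}4G^2
\end{equation}
is divisible by $\varpi$, and thus defines a $W$-invariant cubic form $C^0$.

The components of $C^0$ are those displayed in the statement. Differentiating \eqref{eq:C0} with respect to $du$ gives $C^0(\p_u,\cdot,\cdot)=\tpi mG$. For $\beta=\alpha+r\tau+s$ we have $\Pi(\alpha)=\Pi(\beta)$, so the polar part of $C^0$ along $\beta=0$ is $(d\beta)^3/\beta$.

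Put $R:=C-C^0$. By Lemma \ref{lem:pole} it is holomorphic outside a subset of codimension $2$, hence on $Y$. By \eqref{eq:CE} it involves neither $u$ nor $du$. Write $R=\sum_{j=0}^3R_j\,d\tau^{3-j}$, with $R_j=R_j(\tau,z)$ homogeneous of degree $j$ in $dz$. The form $R$ is invariant under $W_0$, under $z\mapsto z+\gamma$ and under $z\mapsto z+\tau\gamma$, for $\gamma\in Q$.

The coefficients of $R_3$ are thus periodic under $Q+\tau Q$, and so independent of $z$. As $W_0$ has no cubic invariant, $R_3=0$. The same argument then gives $R_2=c(\tau)(dz,dz)$, and we obtain
\[
R_1(\tau,z+\tau\gamma)=R_1(\tau,z)-2c(\tau)(\gamma,dz).
\]
The $z$-derivatives of $R_1$ are periodic under $Q+\tau Q$, so $R_1$ is affine in $z$. Being $Q$-periodic, it is independent of $z$. Therefore $c=0$, and $R_1=0$ by $W_0$-invariance. So $R$ is a multiple of $d\tau^3$, which proves the two formulas.

To obtain \eqref{eq:system}, write $df(\p_\lambda*\p_\mu)=C(\p_\lambda,\p_\mu,\operatorname{grad}f)$ and use
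\[
\operatorname{grad}f=\operatorname{grad}_zf-(\p_\tau f)\,\p_u-\tpi jf\,\p_\tau .\qedhere
\]
\end{proof}

\begin{rmk}
Satake's good basic invariants for a triplet of zero type are flat coordinates \cite[Corollary 9.6]{Sa3}. By \eqref{eq:conn} they are twisted periods, so they solve \eqref{eq:system} for $j=d_1,\dots,d_n$. The next section obtains the case $j=-d_n$ from the vertex algebra.
\end{rmk}

\section{Conformal blocks of genus one}

\subsection{The vertex algebra}
Let $\widehat\g=\g((t))\oplus\CC K$ and put $X(r):=Xt^r$. Let $V^k$ be the vacuum module of level $k$, with vacuum vector $\vac$, and let $V$ be its simple quotient. We embed $S^2\g$ in $V^k$ by
\[
XX'\mapsto\tfrac12\bigl(X(-1)X'(-1)+X'(-1)X(-1)\bigr)\vac .
\]
Choose root vectors $X_\alpha$ with $(X_\alpha,X_{-\alpha})=1$. For $B\in S^2\h$, which we also view as a bilinear form, put
\[
y_B:=B+\sum_{\alpha>0}B(\alpha,\alpha)X_\alpha X_{-\alpha}\in S^2\g .
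\]
For $B=1$, the invariant form, $y_1$ is the Casimir element. The conformal vector is $\omega=y_1/(2(k+h))$.

Write $S^2\g=\g^{(2)}\oplus\cW\oplus\CC y_1$ as a $\g$-module, where $\g^{(2)}$ is generated by the square of the highest root vector.

\begin{lem}\label{lem:quadrics}
The zero weight space of $\cW$ is $\{y_B\mid \tr B=0\}$.
\end{lem}
\begin{proof}
The space $\mathcal I:=\cW\oplus\CC y_1$ is the orthogonal complement of $\g^{(2)}$. So it consists of the quadrics vanishing on the orbit of the highest root vector. For dual bases $Z_j,Z^j$ of $\g$, the operator $2-\sum_j\ad Z_j\otimes\ad Z^j$ kills $\g^{(2)}$ and preserves $\mathcal I$. It sends $B$ to $2y_B$, so $y_B\in\mathcal I$.

Any element of $\mathcal I$ of weight zero differs from some $y_B$ by a sum $\sum_{\alpha>0}c_\alpha X_\alpha X_{-\alpha}\in\mathcal I$. The element $\alpha+X_\alpha-X_{-\alpha}$ is nilpotent in a root $\mathfrak{sl}_2$, so it lies in the orbit. Evaluation there gives $c_\alpha=0$. Finally, $\cW$ is the kernel in $\mathcal I$ of the contraction with the invariant form. By \eqref{eq:design} this contraction sends $y_B$ to $(h+1)\tr B$.
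\end{proof}

For a vertex $i$, let $b=i_0,i_1,\dots,i_r=i$ be the path from $b$ to $i$ in the affine Dynkin diagram. Put $w_i:=s_{i_r}\cdots s_{i_1}$ and $\epsilon_i:=(-1)^r$. Let $L_i$ be the simple module of highest weight
\begin{equation}\label{eq:hw}
w_i(\rho-\Lambda_b)-\rho\equiv-(r+1)\Lambda_i+r\Lambda_{i^+}\pmod{\CC\delta}.
\end{equation}
Here $i^+$ is the vertex following $i$ on its arm, and the last term is omitted if $i=b$ or $i$ is an end. In particular $L_0=V$.

\begin{thm}[Arakawa--Moreau {\cite[Theorem 4.2, Proposition 2.2, Theorem 3.1 and Table 1]{AM}}; Per\v se \cite{Pe} for $D_4$]\label{thm:AM}
\leavevmode
\begin{enumerate}
\item The subspace $\cW\subset V^k$ is killed by $t\g[[t]]$.
\item A finite dimensional $\g$-module killed by the symmetrization of $\cW$ in $U(\g)$ is trivial.
\item The simple highest weight $V$-modules are $L_0,\dots,L_l$.
\end{enumerate}
\end{thm}

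We recall why this implies
\begin{equation}\label{eq:simple}
V=V^k/N,\qquad N:=U(\widehat\g)\cW .
\end{equation}
By (1), $N$ is a proper submodule. The lowest graded piece of a nonzero submodule of $V^k/N$ is finite dimensional and is killed by $t\g[[t]]$. The zero modes of $\cW$ vanish on it, so it is a trivial $\g$-module by (2). By the Sugawara formula it has degree $0$. Hence it contains $\vac$, and $V^k/N$ is simple.

\subsection{Conformal blocks}
Let $\cU\subset H\times\h$ be a domain on which no elliptic root vanishes. For $(\tau,z)\in\cU$, let $\g_{\tau,z}$ be the Lie algebra of meromorphic functions $X:\CC\to\g$ with poles only in $\ZZ+\ZZ\tau$ such that
\[
X(t+1)=X(t),\qquad X(t+\tau)=\exp(\tpi\ad z)X(t).
\]
Expansion at $t=0$ makes it a subalgebra of $\widehat\g$, by the residue theorem. As $\lambda$ runs over a basis of $\h$ and $\alpha$ over $\Delta$, the functions
\begin{equation}\label{eq:basis}
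\lambda,\qquad \lambda\,\p_t^{j+1}\sigma_1(t),\qquad X_\alpha\,\p_t^j\sigma(t,-(\alpha,z))\qquad(j\ge0)
\end{equation}
form a basis of $\g_{\tau,z}$. The space of \emph{coinvariants} is $V/\g_{\tau,z}V$. For $\lambda\in\h$ put $\tilde\lambda:=\lambda\sigma_1(t)\in\widehat\g$. Since $\sigma_1$ is odd, these elements commute with each other. They also commute with $\h$.

\begin{defn}[cf.\ \cite{Be,FW}]\label{def:cb}
A \emph{conformal block} on $\cU$ is a family $\psi$ of linear forms on $V$, with $\psi(y)$ holomorphic in $(\tau,z)\in\cU$ for each $y$, such that
\begin{enumerate}
\item $\psi(\g_{\tau,z}V)=0$,
\item $\p_\lambda\psi(y)=\psi(\tilde\lambda y)$ for all $\lambda\in\h$ and $y\in V$,
\item $\tpi\,\p_\tau\psi(\vac)=\psi(\omega)$.
\end{enumerate}
We attach to $\psi$ the function $\varphi:=\ex(ku)\psi(\vac)$ of level $k$.
\end{defn}

Conditions (2) and (3) are the Knizhnik--Zamolodchikov--Bernard equations. We impose (3) only on $\vac$, because $\psi(\vac)$ determines $\psi$ by the following standard lemma.

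\begin{lem}\label{lem:univ}
For each $f\in\cO(\cU)$ there is exactly one holomorphic family $\psi$ of linear forms on $V^k$ which satisfies $(1)$ and $(2)$ and has $\psi(\vac)=f$. We have $\psi(y)=\cD(y)f$ for a differential operator $\cD(y)$ in $z$. Evaluating its coefficients at $(\tau,z)$ gives an isomorphism $V^k/\g_{\tau,z}V^k\simeq S(\h)$.
\end{lem}
\begin{proof}
Put $\cO:=\cO(\cU)$ and let $\mathfrak a$ be the $\cO$-span of \eqref{eq:basis}. It consists of the holomorphic families of elements of $\g_{\tau,z}$ with bounded pole order, so it is a Lie algebra.

Consider the elements of \eqref{eq:basis} which have a pole, together with the $\tilde\lambda$. Their leading terms form a basis of $t^{-1}\g[t^{-1}]$. Hence the ordered monomials in them, with the $\tilde\lambda$ on the right, give an $\cO$-basis of $\cO\otimes V^k$ when applied to $\vac$. Now use the PBW theorem for $\mathfrak a$, and the fact that $\h$ commutes with the $\tilde\lambda$ and kills $\vac$. They show that $\mathfrak a(\cO\otimes V^k)$ is spanned by the monomials with at least one factor from $\mathfrak a$. So the quotient $\mathcal M:=(\cO\otimes V^k)/\mathfrak a(\cO\otimes V^k)$ is free on the monomials $\tilde\lambda_1\cdots\tilde\lambda_r\vac$.

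The commuting operators $\p_\lambda+\tilde\lambda$ normalize $\mathfrak a$. Indeed, for $X\in\mathfrak a$ the function $\p_\lambda X+\sigma_1[\lambda,X]$ has the required periodicity, since $\sigma_1(t+\tau)=\sigma_1(t)-\tpi$. The central term is the residue of the elliptic function $\sigma_1'\cdot(\lambda,X)$, which is zero. Thus $\mathcal M$ is free of rank one, with generator $\vac$, over the ring of differential operators in $z$. The families satisfying (1) and (2) are exactly the homomorphisms $\mathcal M\to\cO$ over this ring. All the assertions follow.
\end{proof}

\subsection{The differential equations for conformal blocks}
For $B\in S^2\h$, let $\p_B$ be the corresponding operator with constant coefficients, and put
\[
\cD_B:=\p_B-kc_0\tr B+\sum_{\alpha>0}B(\alpha,\alpha)\bigl(\sigma_1(\alpha)\p_\alpha-k\sigma_2(\alpha)\bigr).
\]

\begin{prop}\label{prop:cb}
\leavevmode
\begin{enumerate}
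\item The map $\psi\mapsto\varphi$ identifies the conformal blocks on $\cU$ with the solutions of level $k$ of
\begin{equation}\label{eq:cb}
\cD_B\varphi=\tpi m\,(\tr B)\,\p_\tau\varphi\qquad(B\in S^2\h).
\end{equation}
\item For $(\tau,z)\in\cU$ we have $\dim V/\g_{\tau,z}V\le l+2$, and a conformal block which vanishes at $(\tau,z)$ is zero.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $\psi$ and $f$ be as in Lemma \ref{lem:univ}. By \eqref{eq:s12},
\[
\tilde\lambda\tilde\mu\vac=\lambda(-1)\mu(-1)\vac+kc_0(\lambda,\mu)\vac .
\]
Hence $\psi(\lambda(-1)\mu(-1)\vac)=(\p_\lambda\p_\mu-kc_0(\lambda,\mu))f$. Next apply the element
\[
X_\alpha(-1)-\sigma_1(\alpha)X_\alpha(0)+\sigma_2(\alpha)X_\alpha(1)-\cdots\in\g_{\tau,z}
\]
to $X_{-\alpha}(-1)\vac$. This gives
\[
\psi(X_\alpha(-1)X_{-\alpha}(-1)\vac)=\bigl(\sigma_1(\alpha)\p_\alpha-k\sigma_2(\alpha)\bigr)f,
\]
which is even in $\alpha$. Therefore $\cD(y_B)=\cD_B$.

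We have $\widehat\g=\g_{\tau,z}+\tilde\h+\g[[t]]+\CC K$, and $\g[[t]]$ preserves $\cW$. Vectors of nonzero weight in $N$ lie in $\h N$. By Lemma \ref{lem:quadrics}, $N$ is thus spanned modulo $\g_{\tau,z}N$ by the vectors $\tilde\lambda_1\cdots\tilde\lambda_ry_B$ with $\tr B=0$. On such a vector $\psi$ takes the value
\begin{equation}\label{eq:rel}
\p_{\lambda_1}\cdots\p_{\lambda_r}\cD_Bf .
\end{equation}
By \eqref{eq:simple}, $\psi$ descends to $V$ if and only if \eqref{eq:cb} holds for all traceless $B$. By \eqref{eq:num}, condition (3) of Definition \ref{def:cb} is \eqref{eq:cb} for $B=1$.

(2) The operator in \eqref{eq:rel} has symbol $\lambda_1\cdots\lambda_rB$. By Lemma \ref{lem:univ}, the dimension of the coinvariants is at most the codimension of the ideal of $S(\h)$ generated by the traceless quadrics. In an orthonormal basis these quadrics are spanned by $z_iz_j$ and $z_i^2-z_j^2$ with $i\ne j$. So the ideal contains all cubics, and its codimension is $1+l+1$.

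If $\psi$ vanishes at $(\tau,z)$, so do all $z$-derivatives of $\varphi$. By \eqref{eq:cb} with $B=1$, all derivatives of $\varphi$ vanish there, and $\varphi=0$.
\end{proof}

\section{Conformal blocks and twisted periods}
From now on we identify a conformal block with its function $\varphi$.

\begin{thm}\label{thm:blocks}
Let $\g$ be of type $D_4$, $E_6$, $E_7$ or $E_8$, and let $V$ be its simple affine vertex algebra of level $-h/6-1$.
\begin{enumerate}
\item A function $\varphi$ on $\cU\times\CC$ is a conformal block of $V$ if and only if $\eta^{-2}\varphi$ is a twisted period of degree $-1$ of the Frobenius structure.
\item Every conformal block extends to $Y^{reg}$, and
\[
p\longmapsto\varphi_p:=\eta^2e(p)
\]
is an isomorphism of $W$-modules from $P/P_0\simeq F^*$ onto the space of conformal blocks.
\item At every point $(\tau,z)$ off the mirrors, $\dim V/\g_{\tau,z}V=l+2$. Each linear form on this space is the value of exactly one conformal block.
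\end{enumerate}
\end{thm}
\begin{proof}
Substitute $\varphi=\eta^2f$ in \eqref{eq:cb}. Since $\tpi m\,\p_\tau\log\eta^2=-kc_0$, the terms with $c_0$ cancel. What remains, for $B=\lambda\mu$, is \eqref{eq:system} with $j=k=-m$.

By Propositions \ref{prop:periods}, \ref{prop:C} and \ref{prop:cb}(1), the functions $\varphi_p$ therefore form a space of conformal blocks of dimension $l+2$. By Proposition \ref{prop:cb}(2), the space of all conformal blocks embeds in $(V/\g_{\tau,z}V)^*$, which has dimension at most $l+2$. So the three spaces coincide. The map in (2) is equivariant because $e$ and $\tau$ are $W$-invariant, and $P/P_0\simeq F^*$ by \eqref{eq:PF}.
\end{proof}

\begin{rmk}
In type $E_l$, the elliptic root lattice is the Milnor lattice of the simple elliptic surface singularity $\widetilde E_l$, and the $w_\beta$ act on it as the Picard--Lefschetz reflections \cite{S1,S2}. So the conformal blocks of $V$ have the monodromy of the cohomology of the Milnor fibre.
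\end{rmk}

\section{The unit field and the characters}

\subsection{Characters as conformal blocks}
Let $\mathsf L$ be the zero mode of $\omega$. Since $\dim\g=l(h+1)$, the central charge is $\mathsf c=k\dim\g/(k+h)=-2(h+1)$. Put
\[
\mathrm{ch}_i:=\tr_{L_i}q^{\mathsf L}\ex(z),\qquad \chi_i:=\ex(ku)\,q^{-\mathsf c/24}\,\mathrm{ch}_i .
\]
These series converge on the convex domain $Y_+\subset Y^{reg}$ given by $|\ex(-\alpha_j)|<1$ for all $j$ \cite[\S10.6]{Kac}. Put $\varrho:=(\rho-\Lambda_b)^\circ$. By the strange formula, the leading term of $\Theta\chi_i$ is $\ex(w_i\varrho)$.

\begin{lem}\label{lem:trace}
Each $\chi_i$ satisfies \eqref{eq:cb} on $Y_+$.
\end{lem}
\begin{proof}
This is the usual trace computation \cite{Be,PW}. The zero mode of $XX'\in S^2\g$ is
\[
o(XX')=\tfrac12\bigl(X(0)X'(0)+X'(0)X(0)\bigr)+\sum_{r>0}\bigl(X(-r)X'(r)+X'(-r)X(r)\bigr).
\]
Write $\langle A\rangle:=\tr_{L_i}Aq^{\mathsf L}\ex(z)$ and $\kappa(x):=x/(1-x)$. If $A_\pm\in\widehat\g$ have weights $\pm\gamma$ with $\gamma$ positive, cyclicity of the trace gives
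\[
\langle A_-A_+\rangle=\kappa(\ex(-\gamma))\,\langle[A_+,A_-]\rangle .
\]
We apply this to each term of $o(y_B)$, using $[X_\alpha(r),X_{-\alpha}(-r)]=\alpha(0)+rk$ and $[\lambda(r),\mu(-r)]=rk(\lambda,\mu)$. With $x=\ex(\alpha)$, the product formulas for $\vartheta$ and $\eta$ give
\begin{align*}
(\tpi)^{-1}\sigma_1(\alpha)&=\tfrac12+\kappa(x^{-1})+\sum_{r>0}\bigl(\kappa(q^r/x)-\kappa(q^rx)\bigr),\\
(\tpi)^{-2}\sigma_2(\alpha)&=\tfrac1{12}-\sum_{r>0}r\bigl(\kappa(q^r/x)+\kappa(q^rx)\bigr),\\
(\tpi)^{-2}c_0&=\tfrac1{12}-2\sum_{r>0}r\kappa(q^r).
\end{align*}
Comparing, and using $\sum_{\alpha>0}B(\alpha,\alpha)=h\tr B$, we find
\[
\langle o(y_B)\rangle=(\tpi)^{-2}\cD_B\,\mathrm{ch}_i+\frac{k(h+1)\tr B}{12}\,\mathrm{ch}_i .
\]
If $\tr B=0$, the left side vanishes, because $L_i$ is a $V$-module. If $B=1$, it equals $2(k+h)\,q\p_q\mathrm{ch}_i$, and the last term equals $2(k+h)\frac{\mathsf c}{24}\mathrm{ch}_i$. In both cases we obtain \eqref{eq:cb} for $\chi_i$.
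\end{proof}

\subsection{The unit field}

\begin{thm}\label{thm:unit}
For exactly one choice of the constant in Theorem $\ref{thm:frob}$, we have on $Y_+$
\begin{equation}\label{eq:unit}
e=\eta^{-2}\sum_{i=0}^l\epsilon_i\,\chi_i\,\p_{\alpha_i}.
\end{equation}
Equivalently, $\chi_i=\epsilon_i\,\eta^2\,\p\Lambda_i/\p x^n$ for $0\le i\le l$.
\end{thm}
\begin{proof}
Consider the meromorphic vector field
\[
\xi:=\frac1{2\Theta}\sum_{w\in W_{\mathrm{af}}}\epsilon(w)\,\ex(w\varrho)\,\p_{w\alpha_b}.
\]
The sum converges on $Y$, since $\varrho$ has level $k+h>0$. The stabilizer of $\varrho$ is $\{1,s_b\}$, and $w$ and $ws_b$ contribute equal terms. So the coefficient of $\ex(w\varrho)$ in $\Theta\xi$ is $\epsilon(w)\p_{w\alpha_b}$, and in particular $\xi\ne0$. The field $\xi$ is $W$-invariant, kills $\tau$, and lowers the level by $m$.

We first show that $\xi$ is a constant multiple of $\eta^2e$. For $x\in S^W$, the holomorphic function $\Theta\,\xi(x)$ changes sign under each $w_\beta$. So it is divisible by $\Theta$, and $\xi(x)\in S^W$. By Theorem \ref{thm:chev}, $\xi$ kills $x^1,\dots,x^{n-1}$ and sends $x^n$ into $\cO(H)$. Hence $\xi=c(\tau)\eta^2e$.

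Let $\square=\p_1-2\p_u\p_\tau$ be the Laplacian of $G$, where $\p_1$ is $\p_B$ for $B=1$. It kills $\ex(\lambda)$ for isotropic $\lambda$, so it kills $\Theta$ and $\Theta\,\xi(\Lambda_b)$. For $\varphi$ of level $k$, \eqref{eq:s12} and \eqref{eq:den} give
\[
\Theta^{-1}\square(\Theta\varphi)=\square\varphi+2I(d\log\Theta,d\varphi)
=\cD_1\varphi-4\pi\sqrt{-1}\,(k+h)\,\p_\tau\varphi .
\]
By Theorem \ref{thm:blocks}, $\square$ therefore kills the nonzero function $\Phi:=\Theta\eta^2e(\Lambda_b)$. Then
\[
0=\square(c\,\Phi)=-4\pi\sqrt{-1}\,(k+h)\,c'(\tau)\,\Phi .
\]
So $c$ is a nonzero constant. We normalize the Frobenius structure by $c=1$.

By Lemma \ref{lem:trace} and Theorem \ref{thm:blocks}, $\chi_i=\xi(p)$ on $Y_+$ for a unique $p\in P/P_0$. The function $\chi_i$ is invariant under $z\mapsto z+\gamma$ for $\gamma\in Q$, while $p_\infty$ changes by $(\gamma,z)$ modulo $P_0$. Hence $p$ does not involve $p_\infty$, and we can write $p=\sum_jp_j\Lambda_j$ with $p_j\in\CC$.

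The Fourier series $\Theta\chi_i$ and $\Theta\,\xi(p)$ have the same coefficients, and the second converges on all of $Y$. Let $j\ne i$. By \eqref{eq:hw}, $L_i$ is integrable for the $\mathfrak{sl}_2$ of the vertex $j$, so these coefficients change sign under $s_j$. Thus $\xi(p)$ is $s_j$-invariant, which means $p_j\,\xi(\alpha_j)=0$. By Proposition \ref{prop:periods}, $p_j=0$.

Finally, $w_i\alpha_b=\alpha_{i_0}+\dots+\alpha_{i_r}$. So the coefficient of $\ex(w_i\varrho)$ in $\Theta\,\xi(\Lambda_i)$ is $\epsilon_i$, whereas in $\Theta\chi_i$ it is $1$. Therefore $\chi_i=\epsilon_i\,\xi(\Lambda_i)$. Since $\xi=\sum_i\xi(\Lambda_i)\p_{\alpha_i}$, this is \eqref{eq:unit}.
\end{proof}

The proof gives the meromorphic continuation of $\chi_i$ to $Y$:
\begin{equation}\label{eq:char}
\chi_i=\frac{\epsilon_i}{2\Theta}\sum_{w\in W_{\mathrm{af}}}\epsilon(w)\,(w\alpha_b,\Lambda_i)\,\ex(w\varrho).
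\end{equation}
For $i=0$ this agrees with the formula of \cite{KW,BKK}.

\subsection{Characters and the Frobenius structure}
An element $A=\left(\begin{smallmatrix}a&a'\\c&c'\end{smallmatrix}\right)\in SL_2(\ZZ)$ acts on $Y$ by
\[
A(\tau,z,u)=\Bigl(\frac{a\tau+a'}{c\tau+c'},\ \frac z{c\tau+c'},\ u-\frac{c\,(z,z)}{2(c\tau+c')}\Bigr),
\]
and this action normalizes $W$ \cite[Chapter 13]{Kac}. Put $p|A:=(c\tau+c')\,(p\circ A)$. This operation preserves $P_0$, fixes $\h^*$ pointwise, and satisfies
\[
u|A=c'u-c\,p_\infty,\qquad p_\infty|A=a\,p_\infty-a'u .
\]
Let $\upsilon$ be the character of $SL_2(\ZZ)$ defined by $\eta^2\circ A=\upsilon(A)(c\tau+c')\eta^2$.

\begin{cor}\label{cor:main}
Normalize the Frobenius structure by \eqref{eq:unit}.
\begin{enumerate}
\item The functions $\chi_0,\dots,\chi_l$ and $\chi_\infty:=\sum_i\epsilon_i\alpha_i\chi_i$ form a basis of the conformal blocks of $V$. For $p\in P$ and $A\in SL_2(\ZZ)$ we have
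\[
\varphi_p\circ A=\upsilon(A)^{h+1}\,\varphi_{p|A}.
\]
\item The characters determine the Frobenius structure as follows. For an affine weight $\lambda$ put $f_\lambda:=\eta^{-2}\sum_i\epsilon_i(\lambda,\alpha_i)\chi_i$. Then the dual of the metric $J$ is
\[
J^*(d\lambda,d\mu)=-\p_\lambda f_\mu-\p_\mu f_\lambda .
\]
The multiplication is given by $J(v\circ v',\cdot)=G(U^2(v*v'),\cdot)$, where $U$ is defined by $J=G(U\cdot,\cdot)$ and $v*v'$ is the unique vector with
\[
df(v*v')=-(\nabla df)(v,v')\qquad(f=\eta^{-2}\chi_0,\dots,\eta^{-2}\chi_l,\ \eta^{-2}\chi_\infty).
\]
\item Let $L^\perp\subset Y^{reg}$ be the curve attached in \cite{Sa3} to an admissible triplet of zero type. There is a constant $c_L\ne0$ such that
\[
\chi_i|_{L^\perp}=c_L\,\epsilon_i\,a_i\,\eta(\tau)^2\qquad(0\le i\le l).
\]
\end{enumerate}
\end{cor}
\begin{proof}
(1) By Theorem \ref{thm:unit}, $\varphi_{\Lambda_i}=\epsilon_i\chi_i$. Since $\p_{\alpha_i}p_\infty=\alpha_i$, also $\varphi_{p_\infty}=\chi_\infty$. These functions form a basis by Theorem \ref{thm:blocks}.

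The element $A$ acts on $S^W$ and preserves the levels, so $e':=A^*e$ lies in $\cO(H)\,\p/\p x^n$. We have $A^*I=(c\tau+c')^2I$ and $e'(\tau)=0$. Hence $\Lie_{e'}\Lie_{e'}I=0$, and $e'\in\CC e$ by Theorem \ref{thm:frob}. It follows that $\varphi_p\circ A=\upsilon'(A)\varphi_{p|A}$ for some character $\upsilon'$ of $SL_2(\ZZ)$. Such a character is determined by its value on $T:\tau\mapsto\tau+1$. Taking $p=u=\Lambda_0$, we get
\[
\upsilon'(T)=\ex(-\mathsf c/24)=\ex((h+1)/12)=\upsilon(T)^{h+1}.
\]

(2) We have $f_\lambda=e(\lambda)$. From $I=UJ^*$ and $\Lie_eU=1$ we get $J^*=\Lie_eI$, which is the first formula. By Proposition \ref{prop:periods} and its proof, the differentials of the $l+2$ functions $f$ form a basis of each cotangent space of $Y^{reg}$. So \eqref{eq:tw} determines $v*v'$. Finally $v\circ v'=U(v*v')$.

(3) By \cite[Propositions 8.2 and 8.3]{Sa3}, the invariants $x^1,\dots,x^{n-1}$ vanish on $L^\perp$, and the condition $\Lie_e\Lie_eI=0$ implies that $x^n$ is a nonzero constant there. So along $L^\perp$ we have $E=x^ne$, and $e$ is a nonzero constant multiple of $\p_u=\sum_ia_i\p_{\alpha_i}$. Compare with \eqref{eq:unit}, which holds on $Y^{reg}$ by analytic continuation.
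\end{proof}

\end{document}
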